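# Smoothed Social Choice Without the Central Limit Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flanigan, Halpern and Psomas showed that if each voter's ranking is independently perturbed, then with high probability no coalition of $o(\sqrt n)$ voters can change the outcome of a hyperplane rule, and a decisive hyperplane rule produces no tie. Their proofs use Berry–Esseen bounds in one and in $m!-1$ dimensions. We give a single short, self-contained proof of both results, whose only analytic tool is the Cauchy–Schwarz inequality. It also yields an explicit bound, and reduces the number of voters needed from cubic to linear in the reciprocal of the smallest noise probability. Finally, we reprove their theorem on axioms that noise cannot rescue, and identify the one case in which its statement needs an exception.

## 1 Introduction

Every voting rule violates some natural axiom on some profile. Smoothed analysis asks whether such violations survive when an adversary chooses the profile and each ranking is then perturbed at random. Flanigan, Halpern and Psomas [4], henceforth FHP, found a geometric answer. A violation survives if the counterexamples fill a region of the space of profiles, and it disappears if they stay close to finitely many hyperplanes.

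The positive half of this answer is their main result, and it is the half that needs machinery. For ties, FHP invert the covariance matrix of each voter's noise, bound its eigenvalues, and apply a multivariate Berry–Esseen theorem. For coalitions, they give a separate argument that combines conditioning, a Chernoff bound and the univariate Berry–Esseen theorem. Both arguments approximate a whole distribution in order to show that it puts little mass on a thin set. This raises the following question.

**Question:** *Can one show directly that a noisy election is rarely close, without approximating its distribution?*

### 1.1 Results and Contributions

**A direct proof.** One can. A hyperplane rule looks only at the signs of finitely many tallies, each a sum over the voters. Ties and pivotal coalitions both require some tally to be near zero. We bound the probability of this by estimating, in two ways, the covariance of the tally with a clipped copy of itself (Lemma 4).

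The resulting Theorem 3 contains both theorems of [4, Section 3.2], for the same rules and the same noise models. The table compares the rates. Here $\ell$ is the number of hyperplanes and $p$ is the smallest probability of any perturbation. The constants in FHP's bounds also depend on $\ell$.

| Axiom | Rate in [4] | Rate here |
|---|---|---|
| Resolvability (decisive rules) | $O_m\big(1/(\sqrt n\,p^{3/2})\big)$ | $\ell\sqrt{2/(np)}$ |
| $\rho(n)$-Group-Stability | $O_m\big(1/(\sqrt n\,p^{3/2})\big)+o(1)$ for $\rho(n)=o(\sqrt n)$ | $\ell(\rho(n)+1)\sqrt{2/(np)}$ for every $\rho(n)$ |

**The negative theorem.** For completeness, we also prove the remaining theorem of [4], on Condorcet, Majority, Consistency and IIA (Theorem 1). In most cases, any counterexample can be turned into one that survives noise. Two explicit constructions cover the other cases, replacing FHP's table of examples. There is one exception: for Copeland and IIA with three candidates, the statement in [4] is false.

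### 1.2 Related work

For i.i.d. voters, Procaccia and Rosenschein [8] showed that coalitions of size $o(\sqrt n)$ are powerless under scoring rules. Xia and Conitzer [13] extended this to generalized scoring rules. Mossel, Procaccia and Rácz [6] studied coalitions of size $c\sqrt n$. They also showed that generalized scoring rules coincide with hyperplane rules, and our tallies come from their proof of that equivalence.

Xia [10] introduced a semi-random model of voting that contains FHP's model. Through a detailed analysis of Poisson multinomial variables, he obtained tight asymptotics for ties [11] and for coalitions [12]. These include an $O(\rho/\sqrt n)$ bound for coalitions of size $\rho$, so our dependence on $n$ and $\rho$ is not new. We follow FHP [4] in reducing the positive results to neighborhoods of hyperplanes, and the negative results to robust counterexamples.

Lemma 4 is not a new inequality. Up to a constant, it follows from the Berry–Esseen theorem, and for our purposes the Kolmogorov–Rogozin inequality [9] would also do. The clipped test function in its proof comes from the concentration-inequality approach to Stein's method [5, 2]; see also [1, Chapter 3]. The same use of Cauchy–Schwarz bounds the total influence of a monotone Boolean function [7]. Our contribution is to observe that, for bounded summands, this device takes a few lines and replaces all of the normal approximation in FHP's theorems. None of the cited results is used in our proofs.

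## 2 Model

We use the definitions of [4].

**Profiles and histograms.** There are $m\ge2$ candidates. A *profile* $\boldsymbol\pi=(\pi_1,\dots,\pi_n)$ lists the rankings of $n\ge 1$ voters, and $z\boldsymbol\pi$ consists of $z$ copies of it. The *histogram* $\mathbf h^{\boldsymbol\pi}\in\mathbb R^{m!-1}$ records the share of voters holding each ranking, omitting one redundant coordinate. The $m!$ one-voter histograms are the vertices of a full-dimensional simplex $\Delta$, and $\mathbf h^{\boldsymbol\pi}$ is the average of the voters' vertices.

**Voting rules.** A rule $R$ maps each profile to a set of winners. It is a *hyperplane rule* if there are affine hyperplanes $G_1,\dots,G_\ell$ such that $R(\boldsymbol\pi)$ is determined by the position of $\mathbf h^{\boldsymbol\pi}$ relative to each $G_j$: on one side, on the other side, or on it. It is *decisive* if it has a single winner whenever $\mathbf h^{\boldsymbol\pi}$ lies on no $G_j$. Specific rules are defined in Appendix A.

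**Axioms.** An axiom holds or fails at each profile, and a profile where it fails is a *counterexample*. A rule *violates* the axiom if a counterexample exists.

- *Resolvability* holds at $\boldsymbol\pi$ if $|R(\boldsymbol\pi)|=1$.
- *$\rho$-Group-Stability* holds at $\boldsymbol\pi$ if no change to at most $\rho$ rankings changes the outcome.
- *$\rho$-Group-Strategyproofness*, *$\rho$-Group-Monotonicity* and *$\rho$-Group-Participation* can fail at $\boldsymbol\pi$ only if at most $\rho$ voters can change the outcome by altering their rankings or by leaving. We use nothing else about them.

The four axioms of Theorem 1 are defined in Appendix A.

### 2.1 Smoothed model of profiles

For each $\phi\in[0,1]$, let $\mathcal S_\phi$ be a distribution over permutations of the $m$ positions. The noisy profile $\mathcal S_\phi(\boldsymbol\pi)$ is obtained by applying an independent draw from $\mathcal S_\phi$ to each ranking. Let $p(\phi)$, called min-prob in [4], be the smallest probability that $\mathcal S_\phi$ gives to a permutation.

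**Assumption 1.** $\mathcal S_0$ is concentrated on the identity, and $\mathcal S_1$ is uniform.

**Assumption 2.** The probability of each permutation is continuous in $\phi$.

**Assumption 3.** $p(\phi)>0$ whenever $\phi>0$.

**Assumption 4.** $p(\phi)$ is non-decreasing in $\phi$.

The negative results use only Assumptions 1 and 2, and the positive results use only Assumptions 3 and 4.

### 2.2 Smoothed-satisfaction and smoothed-violation

A rule *smoothed-satisfies* an axiom at rate $f(n,\phi)$ if, for all $0<\phi\le\phi'\le1$ and all $n$-voter profiles $\boldsymbol\pi$, the profile $\mathcal S_{\phi'}(\boldsymbol\pi)$ is a counterexample with probability at most $f(n,\phi)$.

A rule *smoothed-violates* an axiom at rate $f$ if there are $\phi>0$ and an $n$-voter profile $\boldsymbol\pi$ such that, for all $\phi'\le\phi$ and all integers $z\ge1$, the profile $\mathcal S_{\phi'}(z\boldsymbol\pi)$ is a counterexample with probability at least $1-f(zn)$.

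When no rate is named, we mean one that tends to $0$ as the number of voters grows.

## 3 Elementary proofs of smoothed-violation and smoothed-satisfaction

### 3.1 Condorcet, Majority, Consistency, IIA

**Theorem 1.** *Let $A$ be Condorcet, Majority, Consistency or IIA, and let $R$ be a positional scoring rule, Minimax, Kemeny–Young or Copeland. If $R$ violates $A$, then $R$ smoothed-violates $A$ at an exponential rate, with one exception: when $m=3$, Copeland violates IIA but smoothed-satisfies it.*

An *$\varepsilon$-perturbation* of $\boldsymbol\pi$ is a profile obtained from some $z\boldsymbol\pi$ by changing less than an $\varepsilon$ fraction of the rankings. A counterexample is *robust* if, for some $\varepsilon>0$, all its $\varepsilon$-perturbations are counterexamples.

**Lemma 2.** *If a robust counterexample exists, then the axiom is smoothed-violated at rate $e^{-cn}$, for any prescribed $c>0$.*

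*Proof.* Take $\varepsilon$ as in the definition, and choose $\delta\in(0,1)$ with $2\delta^\varepsilon\le e^{-c}$. By Assumptions 1 and 2, there is $\phi>0$ such that, for all $\phi'\le\phi$, each ranking changes with probability at most $\delta$. Suppose there are $N$ voters. By a union bound over sets of voters, the probability that at least $\varepsilon N$ rankings change is at most $2^N\delta^{\varepsilon N}\le e^{-cN}$. ∎

Appendix A supplies the robust counterexamples for Theorem 1. The main theorem does not depend on that appendix.

### 3.2 Resolvability and Group-Stability

**Theorem 3 (main theorem).** *Let $R$ be a hyperplane rule with $\ell$ hyperplanes, and write $p=p(\phi)$.*

*(a) For every $\rho(n)\ge0$, the rule $R$ smoothed-satisfies $\rho(n)$-Group-Stability at rate*
$$\ell\,(\rho(n)+1)\sqrt{\frac{2}{np}}.$$
*The same holds for $\rho(n)$-Group-Strategyproofness, -Monotonicity and -Participation.*

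*(b) If $R$ is decisive, it smoothed-satisfies Resolvability at rate $\ell\sqrt{2/(np)}$.*

*(c) If $R$ is not decisive, it smoothed-violates Resolvability.*

Since $p\le1$, we have $1/\sqrt{np}\le 1/(\sqrt n\,p^{3/2})$. The term in (a) involving $\rho(n)$ is $o(1)$ when $\rho(n)=o(\sqrt n)$. So Theorem 3 implies the rates stated in [4].

The proof rests on one lemma.

**Lemma 4.** *Let $X_1,\dots,X_n$ be independent random variables with values in an interval $I$ of length $1$. Let their sum $T$ have variance $\sigma^2>0$. Then for every $r\ge0$,*
$$\Pr\big[|T|\le r\big]\le\frac{r+1}{\sigma}.$$

*Proof.* Let $J=[-r-1,\,r+1]$, and let $F(x)$ be the point of $J$ nearest to $x$. Thus $F$ is non-decreasing, and it is the identity on $J$.

Fix $i$. Put $\mu_i=\mathbb E X_i\in I$ and $T_{-i}=T-X_i$, and let $B_i$ be the event that $T_{-i}+I\subseteq J$. This event is independent of $X_i$. It occurs whenever $|T|\le r$, because $T_{-i}+I$ is an interval of length $1$ containing $T$. Now
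$$(X_i-\mu_i)\big(F(T_{-i}+X_i)-F(T_{-i}+\mu_i)\big)\ \ge\ (X_i-\mu_i)^2\,\mathbf 1_{B_i},$$
since the two sides are equal on $B_i$ and the left side is never negative. Take expectations. By independence, the term containing $F(T_{-i}+\mu_i)$ has mean zero, so
$$\mathbb E\big[(X_i-\mu_i)F(T)\big]\ \ge\ \operatorname{Var}(X_i)\Pr[B_i]\ \ge\ \operatorname{Var}(X_i)\Pr\big[|T|\le r\big].$$
Summing over $i$, and then using Cauchy–Schwarz with $|F|\le r+1$, gives
$$\sigma^2\Pr\big[|T|\le r\big]\ \le\ \mathbb E\big[(T-\mathbb ET)F(T)\big]\ \le\ (r+1)\,\sigma. \qquad ∎$$

*Proof of Theorem 3.* Write a hyperplane $G$ as the zero set of a non-constant affine function $g$, and let $w(\pi)$ be the value of $g$ at the vertex of the ranking $\pi$. Since $\Delta$ is full-dimensional, $w$ is not constant, so we can scale $g$ to make $\max w-\min w=1$. Define the *tally*
$$T_G(\boldsymbol\pi)=\sum_{i=1}^n w(\pi_i)=n\,g(\mathbf h^{\boldsymbol\pi}).$$

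*Tallies are rarely small.* Fix $\boldsymbol\pi$ and $\phi'\ge\phi$, and let $X_i$ be the value of $w$ at voter $i$'s noisy ranking. The $X_i$ are independent and lie in $[\min w,\max w]$. Each takes each endpoint with probability at least $p(\phi')\ge p$. The distances from $\mathbb EX_i$ to the two endpoints sum to $1$, so their squares sum to at least $1/2$. Hence $\operatorname{Var}(X_i)\ge p/2$, and Lemma 4 gives
$$\Pr\Big[\big|T_G(\mathcal S_{\phi'}(\boldsymbol\pi))\big|\le r\Big]\le(r+1)\sqrt{\frac2{np}}\qquad\text{for all } r\ge0. \tag{1}$$

*Tallies move slowly.* The outcome of $R$ is determined by the signs of the tallies of its hyperplanes. We may discard any hyperplane that misses $\Delta$, since all histograms lie on the same side of it. For the others, $\min w\le0\le\max w$, and so $|w|\le1$. A voter who changes her ranking or leaves therefore moves each tally by at most $1$.

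(a) If every tally exceeds $\rho(n)$ in absolute value, then $\rho(n)$ voters cannot change any sign, so they cannot change the outcome. Apply (1) with $r=\rho(n)$, and take a union bound over the hyperplanes.

(b) A decisive rule has a single winner unless some tally is zero. Apply (1) with $r=0$, and take the same union bound.

(c) There is a profile $\boldsymbol\pi$, say with $n$ voters, whose tallies are all nonzero and which has $|R(\boldsymbol\pi)|\ne1$. Choose $t>0$ so that all its tallies are at least $t$ in absolute value. The tallies of $z\boldsymbol\pi$ are $z$ times as large, so changing fewer than $zt$ of its rankings preserves the outcome. Thus $\boldsymbol\pi$ is a robust counterexample with $\varepsilon=t/n$, and Lemma 2 applies. ∎

## 4 Discussion

**FHP's general sufficient conditions.** Inequality (1) holds for every hyperplane, so it also recovers the two general lemmas from which FHP deduce their positive results.

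First, a convex set of measure zero lies in a hyperplane. If the histograms of an axiom's counterexamples are covered by $\ell$ such sets, the axiom is therefore smoothed-satisfied at rate $\ell\sqrt{2/(np)}$.

Second, the linear coefficients of $g$ are differences of values of $w$, so they lie in $[-1,1]$. A histogram within $L_1$ distance $\delta$ of $G$ therefore has $|T_G|\le n\delta$. By (1), this has probability at most $(n\delta+1)\sqrt{2/(np)}$.

**Dependence on the minimum probability.** FHP's bound needs $n\gg p^{-3}$, and they raise the question of improving this in a footnote to their Section 4. Theorem 3 shows that $n\gg p^{-1}$ suffices for a fixed rule and a fixed coalition size. Their own example shows that, for fixed $m$, this order cannot be improved. If the noise moves a ranking to each other ranking with probability $p$, then a tied profile is left untouched with probability at least $1-n\,m!\,p$.

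**Scope.** The proof of (1) does not require the voters to share a noise distribution, so it applies equally in Xia's semi-random model. It does not give Xia's finer estimates for multi-way ties [11]. We also do not revisit FHP's rule-specific propositions for Mallows noise [4, Section 4].

## Appendix A Supplemental material for Section 3.1

### A.1 Definitions of rules and axioms

Let $P(x,y)$ be the share of voters who rank $x$ above $y$. We say that $x$ *beats* $y$ if $P(x,y)>1/2$. Each rule below elects the candidates of highest score, where the score of $x$ is as follows.

- *Positional scoring rule:* the average over voters of $s_j$, where $j$ is the position of $x$ and $1=s_1\ge\dots\ge s_m=0$.
- *Minimax:* $\min_{y\ne x}P(x,y)$.
- *Kemeny–Young:* the maximum of $\sum_{y\succ_\tau y'}P(y,y')$ over rankings $\tau$ that put $x$ first.
- *Copeland:* one point for each candidate that $x$ beats, and half a point for each pairwise tie.

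We call the first three kinds of rule *continuous*, since their scores are continuous functions of the histogram.

The axioms at a profile $\boldsymbol\pi$ are those of [4, Appendix B].

- *Condorcet:* if $a$ beats every other candidate, then $R(\boldsymbol\pi)=\{a\}$.
- *Majority:* if more than half of the voters rank $a$ first, then $R(\boldsymbol\pi)=\{a\}$.
- *Consistency:* if $\boldsymbol\pi$ is partitioned into subprofiles that all have winner set $W$, then $R(\boldsymbol\pi)=W$.
- *IIA:* if $R(\boldsymbol\pi)=\{a\}$, $b\ne a$, and each voter orders $a$ and $b$ the same way in $\boldsymbol\pi'$ as in $\boldsymbol\pi$, then $R(\boldsymbol\pi')\ne\{b\}$.

### A.2 Proof of Theorem 1

Outside the exceptional case, Lemma 2 reduces the theorem to finding a robust counterexample. We use one observation throughout. If finitely many strict inequalities between continuous functions of the histogram hold at a profile, then they hold at all its $\varepsilon$-perturbations once $\varepsilon$ is small enough.

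**Condorcet and Majority.** Minimax, Kemeny–Young and Copeland elect only the Condorcet winner when there is one, and a majority winner is a Condorcet winner. So $R$ must be a positional scoring rule.

In a counterexample with Condorcet (or majority) winner $a$, some $b\ne a$ scores at least as much as $a$. Take many copies of this profile, and add one voter who ranks $b$ first and $a$ last. Then $a$ is still the Condorcet (or majority) winner, and $b$ strictly outscores $a$. These are strict inequalities, so the new counterexample is robust.

**IIA for continuous rules.** Let $\boldsymbol\pi$ and $\boldsymbol\pi'$ witness a violation, with unique winners $a$ and $b$. Let $\tilde{\boldsymbol\pi}$ be an $\varepsilon$-perturbation of $\boldsymbol\pi$, obtained from $z\boldsymbol\pi$. Form $\tilde{\boldsymbol\pi}'$ from $z\boldsymbol\pi'$ by swapping $a$ and $b$ for each voter whose order on this pair disagrees with $\tilde{\boldsymbol\pi}$.

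Only perturbed voters are affected, so $\tilde{\boldsymbol\pi}'$ is an $\varepsilon$-perturbation of $\boldsymbol\pi'$. Being the unique winner is a set of strict inequalities. Hence, for small $\varepsilon$, the pair $\tilde{\boldsymbol\pi},\tilde{\boldsymbol\pi}'$ also witnesses a violation.

**IIA for Copeland.** IIA holds when $m=2$. For $m\ge4$, we adapt Condorcet's cycle [3]. Let $X$ list the candidates other than $a$ and $b$ in a fixed order. Let $\boldsymbol\pi'$ have the six rankings
$$a\succ b\succ Y,\qquad Y\succ a\succ b,\qquad b\succ Y\succ a,$$
where $Y$ is either $X$ or its reverse. Obtain $\boldsymbol\pi$ by moving $a$ and $b$ to the top of each ranking, keeping their relative order. Given $\tilde{\boldsymbol\pi}$, construct $\tilde{\boldsymbol\pi}'$ as above.

For small $\varepsilon$, the candidate $a$ is a majority winner in $\tilde{\boldsymbol\pi}$, so it is the unique Copeland winner. In $\tilde{\boldsymbol\pi}'$, $a$ beats $b$, $b$ beats each $x\in X$, and each $x\in X$ beats $a$, since all these comparisons have support $2/3$ in $\boldsymbol\pi'$. Pairs inside $X$ remain exactly tied, because swapping $a$ and $b$ does not affect them. The scores of $a$, $x$ and $b$ are therefore $1$, $(m-1)/2$ and $m-2$. As $m\ge4$, the unique winner is $b$.

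**Consistency.** Positional scoring rules satisfy Consistency because points add across subprofiles. When $m=2$, the other three rules coincide with plurality. For $m\ge3$, one example serves all three. Any candidates other than $a,b,c$ are placed last, in a fixed order.

| Profile | Votes | Majority margins |
|---|---|---|
| $\boldsymbol\pi^1$ | $5\times abc,\ 4\times bca,\ 2\times cab$ | $a$ over $b$ by 3; $b$ over $c$ by 7; $c$ over $a$ by 1 |
| $\boldsymbol\pi^2$ | $6\times acb,\ 5\times cba,\ 5\times bac$ | $a$ over $c$ by 6; $c$ over $b$ by 6; $b$ over $a$ by 4 |

In each profile, $a,b,c$ form a cycle whose unique weakest link is the defeat of $a$. So Minimax elects $\{a\}$. Kemeny–Young also elects $\{a\}$: every ranking contradicts some link of the cycle, and the one ranking that contradicts no majority except the weakest link starts with $a$. Copeland elects $\{a,b,c\}$ in both profiles. In the union of the two profiles, $b$ is the Condorcet winner, so all three rules elect $\{b\}$.

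All these outcomes are determined by strict inequalities. An $\varepsilon$-perturbation of the union splits into $3\varepsilon$-perturbations of $\boldsymbol\pi^1$ and $\boldsymbol\pi^2$. The union is therefore a robust counterexample.

**The exception.** Let $m=3$. The Copeland winner of $(acb,\ bac)$ is $a$ alone, and that of $(abc,\ bca)$ is $b$ alone. Each voter orders $a$ and $b$ the same way in both profiles, so IIA is violated.

On the other hand, the three Copeland scores sum to $3$. A unique winner thus has at least $3/2$ points and is beaten by no one. In any violation of IIA, then, $b$ does not beat $a$ in $\boldsymbol\pi$, and $a$ does not beat $b$ in $\boldsymbol\pi'$. The two profiles agree on this pair, so $a$ and $b$ are tied.

Every counterexample therefore lies on one of the three hyperplanes $P(x,y)=1/2$. By (1), Copeland smoothed-satisfies IIA at rate $3\sqrt{2/(np)}$, and in particular it does not smoothed-violate IIA. ∎
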